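\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem 1.1}

\newcommand{\f}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Centralizers of exponent $p$]{Pro-$p$ groups with a coprime automorphism\\ whose centralizer has exponent $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be an automorphism of prime order $q\ne p$ of a pro-$p$ group $G$ such that $C_G(\f)$ has exponent $p$. It is proved that $G$ satisfies a law depending only on $p$ and $q$. If $G$ is finitely generated, then it is nilpotent-by-(finite exponent)-by-nilpotent, and both nilpotent factors obey Higman's bound. The proof rests on an extension of Zelmanov's theorem for graded Lie algebras, in which ad-nilpotency is required only of the fixed points of an automorphism.
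\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a pro-$p$ group is \emph{coprime} if it is continuous and has finite order not divisible by $p$. By Higman's theorem \cite{hig}, a pro-$p$ group with a fixed-point-free coprime automorphism $\f$ of prime order $q$ is nilpotent of class at most $h(q)$, where $h$ is Higman's function. A basic question is what remains of this theorem when the centralizer $C_G(\f)$ is only assumed to be small in the sense of the Burnside problem.

So far, conditions of Burnside or Engel type on $C_G(\f)$ have been accompanied by hypotheses reaching outside this subgroup. Khukhro and Shumyatsky \cite{ks99} bounded the exponent of a finite group in terms of the exponents of all the centralizers in a noncyclic group of coprime automorphisms of order $q^2$. In \cite{aks,ms} the fixed points are right Engel elements of the whole group. In the recent paper \cite{ks26}, which prompted the present one, $C_G(\f)$ is locally nilpotent and every $\langle\f\rangle$-orbit generates a nilpotent subgroup. Each time the additional hypothesis makes all commutators in the generators of a suitable Lie algebra ad-nilpotent, and Zelmanov's theorem \cite{ze17} shows that this algebra is nilpotent. If nothing is assumed outside $C_G(\f)$, then the Lie algebra need not be nilpotent, and this method is not available.

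In this paper we determine the structure of $G$ when the only hypothesis is that $C_G(\f)$ has exponent $p$. We write $H^m$ for the subgroup generated by the $m$th powers of the elements of a group $H$.

\begin{theorem}\label{t-main}
Let $p\ne q$ be primes and let $h=h(q)$. Suppose that a pro-$p$ group $G$ admits an automorphism $\f$ of order $q$ such that $C_G(\f)$ has exponent dividing $p$.
\begin{itemize}
\item[\rm (a)] If $G$ is generated by $d$ elements, then $\gamma_{h+1}(G)^m$ is nilpotent of class at most $h$ for some $m$ depending only on $d,p,q$.
\item[\rm (b)] For any number of generators, $G$ satisfies the law
$[z_1^m,\dots,z_{h+1}^m]=1$, where the $z_i$ are simple commutators of weight $h+1$ in disjoint sets of variables and $m$ depends only on $p,q$.
\end{itemize}
\end{theorem}

Thus in part (a) the group is nilpotent-by-(finite exponent)-by-nilpotent. Neither nilpotent factor can be omitted. Let $p$ be odd and $q=2$. Inversion of $\Z_p$ induces an automorphism of $\F_p[[\Z_p]]\rtimes\Z_p$ with elementary abelian centralizer, and this group is not nilpotent-by-(finite exponent). If $\zeta$ is a primitive $p$th root of unity, then inversion of $\Z_p[\zeta]$ induces an automorphism of $\Z_p[\zeta]\rtimes\langle\zeta\rangle$ with centralizer of order $p$, and this group is not (finite exponent)-by-nilpotent.

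The hypothesis of Theorem~\ref{t-main} is equivalent to the identity $x^{pq}=1$ on the coset $G\f$ of $G\langle\f\rangle$. So the theorem concerns coprime splitting automorphisms of period $pq$; those of prime period were treated by Khukhro \cite{kh86}. Shalev conjectured that in finitely generated pro-$p$ groups a coset identity implies a law (see \cite{kotvw}), and part (b) proves this implication for the groups $G\langle\f\rangle$. There is also a consequence for groups that are not nilpotent.

\begin{corollary}\label{c-sol}
If a finite soluble group admits a coprime automorphism of prime order $q$ whose centralizer has squarefree exponent $e$, then the group satisfies a nontrivial law depending only on $e$ and $q$.
\end{corollary}

The main step towards Theorem~\ref{t-main} is the following result, which also covers some centralizers of larger exponent.

\begin{theorem}\label{t-fab}
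Suppose that an infinite finitely generated pro-$p$ group $G$ admits an automorphism $\f$ of prime order $q\ne p$ such that $C_G(\f)$ is a torsion group. Assume that $C_G(\f)$ has exponent $p$, or is nilpotent, or is soluble with $p$ odd. Then some open subgroup of $G$ has infinite abelianization. In particular, if $G$ is just infinite, then it is virtually abelian.
\end{theorem}

This depends in turn on a theorem on Lie algebras, in which neither the order of the automorphism nor the indices of ad-nilpotency are restricted.

\begin{theorem}\label{t-lie}
Let $L=\bigoplus_{i\geq1}L_{(i)}$ be a graded Lie algebra with finite-dimensional components, and let $\f$ be a degree-preserving automorphism of finite order not divisible by the characteristic. Suppose that $C_L(\f)$ satisfies a polynomial identity and that its homogeneous elements are ad-nilpotent in $L$. If every graded subalgebra of finite codimension has finite-dimensional abelianization, then $L$ is finite-dimensional.
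\end{theorem}

One would like to have such results for every torsion centralizer; according to the recent preprint \cite{per}, which is not used here, such a centralizer has finite exponent. We do not achieve this. For centralizers of exponent $p^k$ with $k\geq 2$ we obtain only Theorem~\ref{t-fab}. We also do not know whether $m$ in Theorem~\ref{t-main}(a) can be made independent of $d$.

Theorem~\ref{t-lie} is proved in \S\,\ref{s-lie} by the induction on residues invented by Kreknin \cite{kre} and adapted by Winter \cite{win} to fixed points acting nilpotently. Our fixed points act only locally nilpotently, and a combinatorial lemma on modules bridges the gap. In \S\,\ref{s-clos} we show that the normal closure of a suitable fixed point has finite rank whenever it is finitely generated, which gives Theorem~\ref{t-fab}. In \S\,\ref{s-ab} we deduce that under the hypothesis of Theorem~\ref{t-main} a finitely generated group with finite abelianization is virtually nilpotent. Finally, in \S\,\ref{s-unif} we write the elements of $\gamma_{h+1}(G)$ as products of boundedly many conjugates of fixed points and complete the proof.

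\section{Preliminaries}\label{s-prel}

Commutators are left-normed, and $[x,{}_ny]=[x,y,\dots,y]$ with $n$ entries $y$. A quantity is $(a,b,\dots)$-bounded if it has an upper bound depending only on $a,b,\dots$.

\subsection*{Lie rings and algebras}
We use three classical theorems. The first is due to Higman \cite{hig}, with an explicit bound by Kreknin and Kostrikin; see \cite{khu}.

\begin{theorem}\label{t-hig}
For every prime $q$ there is a number $h(q)$ such that any $(\Z/q\Z)$-graded Lie ring with trivial zero component is nilpotent of class at most $h(q)$. The same bound holds for any pro-$p$ group with a fixed-point-free automorphism of order $q\ne p$.
\end{theorem}

\begin{theorem}[Zelmanov \cite{ze17}]\label{t-zel}
A Lie algebra over a field is nilpotent if it satisfies a polynomial identity and has a finite generating set all commutators in which, including the generators, are ad-nilpotent.
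\end{theorem}

\begin{theorem}[Bahturin and Zaicev \cite{bz}]\label{t-bz}
Let $\f$ be an automorphism of a Lie algebra $L$ of finite order not divisible by the characteristic. If $C_L(\f)$ satisfies a polynomial identity, then so does $L$.
\end{theorem}

A \emph{graded} Lie algebra always has finite-dimensional components $L_{(i)}$, $i\geq1$, and we put $L_{(\geq t)}=\bigoplus_{i\geq t}L_{(i)}$. Let $\f$ be a degree-preserving automorphism with $\f^n=1$, over an algebraically closed field of characteristic not dividing $n$. For a primitive $n$th root of unity $\omega$, the eigenspaces $L_j=\{x\mid x^\f=\omega^jx\}$ form a $(\Z/n\Z)$-grading. The elements of $L_j$ are said to have \emph{weight} $j$. We call $L$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(A1)] For some $m$ and some scalars $\alpha_\sigma$, the algebra satisfies the identity
$$[x,y_1,\dots,y_m]=\sum_{1\ne\sigma\in \mathrm{Sym}(m)}\alpha_\sigma[x,y_{\sigma(1)},\dots,y_{\sigma(m)}].$$
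\item[(A2)] Every finite subset $Y\subseteq L_0$ acts nilpotently on $L$, that is, $[L,{}_\ell Y]=0$ for some $\ell$.
\end{itemize}
Both conditions pass to $\f$-invariant graded subalgebras and quotients.

\begin{lemma}\label{l-adm}
Let $L$ be a graded Lie algebra with a degree-preserving automorphism $\f$ of finite order not divisible by the characteristic. Suppose that $C_L(\f)$ satisfies a polynomial identity and its homogeneous elements are ad-nilpotent in $L$. Then $L$ becomes admissible over the algebraic closure of the ground field.
\end{lemma}

\begin{proof}
By Theorem~\ref{t-bz} and linearization, $L$ satisfies a multilinear identity. It survives extension of scalars and can be put in the form (A1).

A finite subset of $L_0$ lies in the span of finitely many homogeneous elements of $C_L(\f)$ defined over the original field. All commutators in these elements are ad-nilpotent in $L$, so they generate a nilpotent subalgebra by Theorem~\ref{t-zel}. A nilpotent subalgebra generated by a finite set in which all commutators are ad-nilpotent in $L$ acts nilpotently on $L$, by \cite[Lemma~5]{ks99}.
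\end{proof}

\subsection*{Profinite groups and their automorphisms}
Subgroups are closed and generation is topological. From now on $p\ne q$ are primes and $h=h(q)$. When we speak of a pro-$p$ group with automorphism $\f$, we assume that $\f^q=1$, and we keep the letter $\f$ for the induced automorphisms of invariant sections.

The following facts on coprime action are used freely; see \cite[Ch.~5,~6]{gor}. If $N$ is a $\f$-invariant normal subgroup of $G$, then $C_{G/N}(\f)=C_G(\f)N/N$. We have $G=[G,\f]C_G(\f)$ and $[G,\f,\f]=[G,\f]$. If $G$ is abelian, then $G=[G,\f]\times C_G(\f)$.

Let $G$ be a finitely generated pro-$p$ group with Zassenhaus filtration $D_i=D_i(G)$. Then $[D_i,D_j]\leq D_{i+j}$ and $D_i^p\leq D_{pi}$. Let $L_p(G)$ be the subalgebra generated by $D_1/D_2$ in the Lie algebra $\bigoplus D_i/D_{i+1}$. We need three known properties; see \cite{ddms,shu}.
\begin{itemize}
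\item[(L1)] If $x\in D_i$ has finite order, then its image in $D_i/D_{i+1}$ is ad-nilpotent (Lazard).
\item[(L2)] If $L_p(G)$ is nilpotent, then $G$ has finite rank (Lazard, Lubotzky and Mann).
\item[(L3)] If a subgroup $C$ satisfies a law, then $\bigoplus (C\cap D_i)/(C\cap D_{i+1})$ satisfies a polynomial identity. This is \cite[Theorem~1]{wz}, whose proof applies to the induced filtration, as noted in \cite[\S\,5]{ks26}.
\end{itemize}
A homogeneous fixed point of $\f$ in $L_p(G)$ is the image of an element of $C_G(\f)$. Hence Lemma~\ref{l-adm} has the following consequence.

\begin{lemma}\label{l-admg}
If $G$ is finitely generated and $C_G(\f)$ is a torsion group satisfying a law, then $L_p(G)\otimes\overline{\F}_p$ is admissible.
\end{lemma}

A pro-$p$ group of finite rank is finitely presented and has a torsion-free open characteristic subgroup \cite{ddms}. Finitely generated virtually nilpotent pro-$p$ groups have finite rank, and Theorem~\ref{t-hig} gives a converse.

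\begin{lemma}\label{l-rank}
If $G$ has finite rank and $C_G(\f)$ is torsion, then $G$ has a torsion-free open characteristic subgroup that is nilpotent of class at most $h$.
\end{lemma}

\begin{lemma}\label{l-zorn}
Let $K_0\leq R$ be $\f$-invariant normal subgroups of a finitely generated pro-$p$ group $G$ such that $G/R$ has finite rank and $R/K_0$ is infinite. Among the $\f$-invariant normal subgroups $K$ with $K_0\leq K\leq R$ and $R/K$ infinite there is a maximal one.
\end{lemma}

\begin{proof}
Let $K$ be the closure of the union of a chain of such subgroups, and suppose that $R/K$ is finite. Then $G/K$ has finite rank and is finitely presented, so $K/[K,G]K^p$ is finite. Some member of the chain covers this quotient and therefore equals $K$, a contradiction. Now apply Zorn's lemma.
\end{proof}

\section{Lie algebras with ad-nilpotent fixed points}\label{s-lie}

We start with a lemma on modules. Bracketing the blocks of a word in order to apply a Lie identity is a device going back to Shirshov and Razmyslov, which is also used in \cite{bz}. Here the blocks are cut at the successive first appearances of letters that act more and more deeply.

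For a right module $M$ over a Lie algebra $S$, let $MS^r$ be the span of the elements $xy_1\cdots y_r$ with $x\in M$ and $y_i\in S$.

\begin{lemma}\label{l-rec}
Let $M$ be a right module over a Lie algebra $S$. Suppose that
\begin{itemize}
\item[\rm (a)] an identity $y_1\cdots y_m=\sum_{\sigma\ne1}\alpha_\sigma y_{\sigma(1)}\cdots y_{\sigma(m)}$ holds for the operators on $M$ induced by $y_1,\dots,y_m\in S$;
\item[\rm (b)] every finite subset of $S$ acts nilpotently on $M$;
\item[\rm (c)] $M/MS^r$ is finite-dimensional for every $r$.
\end{itemize}
Then $MS^R=MS^{R+1}$ for some $R$.
\end{lemma}

\begin{proof}
Put $S_r=\{y\in S\mid My\subseteq MS^r\}$. Then $S_1=S$, and each $S_r$ has finite codimension by (c). Set $r_0=\ell_0=1$. For $j=1,\dots,m$ in turn, put $r_j=\ell_{j-1}+1$ and choose a finite set $Y_j\subseteq S_{r_{j-1}}$ spanning $S_{r_{j-1}}$ modulo $S_{r_j}$. Then use (b) to choose $\ell_j>\ell_{j-1}$ such that every product of $\ell_j$ elements of $Y_1\cup\dots\cup Y_j$ annihilates $M$. Finally, put $Y_{m+1}=S_{r_m}$.

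We regard the sets $Y_1,\dots,Y_{m+1}$ as disjoint alphabets and call the elements of $Y_j$ \emph{letters of level} $j$. The letters span $S$. Let $R=\ell_{m-1}$, and call a word $w$ of length $R$ \emph{null} if $Mw\subseteq MS^{R+1}$. It suffices to show that all words of length $R$ are null.

Let $w$ be a word that is not null, and let $1\leq j\leq m$. By the choice of $\ell_{j-1}$, a letter of level at least $j$ occurs in the first $\ell_{j-1}$ positions of $w$. No letter of level greater than $j$ occurs there. Indeed, such a letter lies in $S_{r_j}$, and if it stood in a position $i<r_j$, we would have
$$Mw\subseteq MS^{r_j+R-i}\subseteq MS^{R+1}.$$
Therefore the first letter of level at least $j$ has level exactly $j$. Denote its position by $t_j$, so that $1=t_1<t_2<\dots<t_m\leq R$. Among all words that are not null, choose $w$ for which $(t_m,t_{m-1},\dots,t_1)$ is lexicographically least.

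Write $w=w_1\cdots w_mw'$, where $w_j$ ends at position $t_j$. If $w_j=a_1\cdots a_s$, put
$$b_j=[a_1,[a_2,\dots,[a_{s-1},a_s]\dots]]\in S.$$
As an operator, $b_j$ equals $w_j$ plus a linear combination of rearrangements of $w_j$ in which the letter $a_s$ of level $j$ is not last. By (a),
\begin{equation}\label{e-rel}
b_1\cdots b_mw'=\sum_{\sigma\ne1}\alpha_\sigma b_{\sigma(1)}\cdots b_{\sigma(m)}w'.
\end{equation}
Expand both sides. One term on the left is $w$, obtained by choosing $w_j$ from $b_j$ for every $j$. For any other term, let $j$ be the largest index such that its $j$th factor is not the word $w_j$ chosen from $b_j$. This term agrees with $w$ after position $t_j$. Its first $t_j$ letters are a rearrangement of those of $w$, and the only letter of level $j$ among them is no longer last. So this term has the same $t_{j+1},\dots,t_m$ as $w$ and a smaller $t_j$. It is therefore null, by the choice of $w$. Now \eqref{e-rel} shows that $w$ is null, a contradiction.
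\end{proof}

\begin{proposition}\label{p-lie}
Let $L$ be an admissible graded Lie algebra such that
\begin{equation}\label{e-F}
[L_{(\geq t)},L_{(\geq t)}]\ \text{ has finite codimension in $L$ for every }t.
\end{equation}
Then $L$ is finite-dimensional.
\end{proposition}

\begin{proof}
All subspaces in this proof are graded and $\f$-invariant. A subalgebra $H$ of finite codimension contains some $L_{(\geq t)}$. Hence $[H,H]$ has finite codimension, and $H$ satisfies the hypotheses of the proposition.

We prove the following statement by induction on $s=0,1,\dots,n-1$, simultaneously for all algebras $L$ satisfying the hypotheses.

\smallskip
\noindent $(*_s)$ \emph{If $K$ is a subalgebra such that $K_j$ has finite codimension in $L_j$ for $j=0$ and for $s<j<n$, then $K$ has finite codimension in $L$.}
\smallskip

For $s=0$ there is nothing to prove, so let $s\geq1$. Replacing $L$ by a suitable $L_{(\geq t)}$, we can assume that $K$ contains $L_0,L_{s+1},\dots,L_{n-1}$. We can then assume that $K$ is generated by these subspaces.

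Let $U$ be an $L_0$-submodule with $K_s\subseteq U\subseteq L_s$, and let $H=\langle K,U\rangle$. We claim that
\begin{equation}\label{e-kre}
[H,H]_s\subseteq K_s+[U,L_0].
\end{equation}
The space $[H,H]_s$ is spanned by commutators $[a,x]$ of weight $s$, where $a\in H$ is an eigenvector and $x$ lies in $L_0$, in $U$, or in some $L_j$ with $s<j<n$. In the first two cases $[a,x]\in[H_s,L_0]$. In the third case $a$ has weight $n+s-j$, which lies strictly between $s$ and $n$, so $[a,x]\in K_s$. Thus
$$[H,H]_s\subseteq K_s+[H_s,L_0].$$
It follows that $H_s=U+[H,H]_s\subseteq U+[H_s,L_0]$. Induction on the degree gives $H_s=U$, and \eqref{e-kre} is proved.

Consider the $L_0$-module $M=L_s/K_s$, and let $U_r$ be the preimage of $ML_0^r$ in $L_s$. Then $U_0=L_s$ and $U_{r+1}=K_s+[U_r,L_0]$. Suppose that $U_r$ has finite codimension in $L_s$. By $(*_{s-1})$ the subalgebra $H=\langle K,U_r\rangle$ has finite codimension in $L$, and hence so does $[H,H]$. By \eqref{e-kre} the space $U_{r+1}$ then has finite codimension in $L_s$. So all the quotients $M/ML_0^r$ are finite-dimensional.

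In view of (A1) and (A2), Lemma~\ref{l-rec} gives $ML_0^R=ML_0^{R+1}$ for some $R$. The action of $L_0$ raises degrees, so $ML_0^R=0$. This means that $K_s=U_R$ has finite codimension in $L_s$. One more application of $(*_{s-1})$ proves $(*_s)$.

Applying $(*_{n-1})$ with $K=L_0$, we see that $L_0$ has finite codimension. Then $L_0/[L_0,L_0]$ is finite-dimensional, so the graded algebra $L_0$ is finitely generated. It is nilpotent by (A2) and hence finite-dimensional. Therefore $L$ is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lie}]
The hypothesis implies \eqref{e-F}, and this condition is preserved by extension of scalars. Apply Lemma~\ref{l-adm} and Proposition~\ref{p-lie}.
\end{proof}

\section{Finitely generated normal closures}\label{s-clos}

Proposition~\ref{p-lie} shows that the Lie algebra of a finitely generated group of infinite rank has a large quotient that is virtually abelian. We now find a Jordan block of size $p$ for a fixed point acting on this quotient, in the spirit of the Hall--Higman theorems \cite{hh}.

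\begin{proposition}\label{p-key}
Let $G$ be a pro-$p$ group with automorphism $\f$ such that $C=C_G(\f)$ is a torsion group satisfying a law. Let $u\in C$, and suppose that either $C$ has exponent $p$, or $[v,{}_{p-1}u]=1$ for all $v\in C$. If the normal closure $N=\langle u^G\rangle$ is finitely generated, then it has finite rank.
\end{proposition}

\begin{proof}
The subgroup $N$ is $\f$-invariant. Let $D_i=D_i(N)$ and $L=L_p(N)\otimes\overline{\F}_p$. The algebra $L$ is admissible by Lemma~\ref{l-admg}. In view of (L2), we assume that $L$ is infinite-dimensional and seek a contradiction. Let $Q$ be the group of automorphisms of $L$ induced by $G\langle\f\rangle$, and let $\bar u\in L_{(1)}$ be the image of $u$. The $Q$-orbit of $\bar u$ generates $L$.

For $v\in C\cap D_i$ we have $[v,{}_{p-1}u]\in D_{2i}$. Only the case where $C$ has exponent $p$ needs a proof. In that case the relations $(uv)^p=u^p=1$ show that the image of $v$ in the elementary abelian group $D_i/D_{2i}$ is annihilated by $1+u+\dots+u^{p-1}=(u-1)^{p-1}$. Since $2i\geq i+p$ for $i\geq p$, we obtain
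\begin{equation}\label{e-eng}
[L_0\cap L_{(\geq p)},\,{}_{p-1}\bar u]=0.
\end{equation}

As $L$ is generated in degree $1$, a graded ideal has infinite codimension if and only if it is proper in every degree. So there is a maximal $Q$-invariant graded ideal of infinite codimension. We factor it out and keep the notation. Now every nonzero $Q$-invariant graded ideal of $L$ has finite codimension. By Proposition~\ref{p-lie} there is an ideal $A=L_{(\geq t)}$ such that $[A,A]$ has infinite codimension. Hence $A$ is abelian.

Let $P$ be the Lie algebra of operators on $A$ induced by $L$; we write them on the right. It is a graded quotient of $L/A$, so it is finite-dimensional and nilpotent. It is nonzero because $[L_{(i)},L_{(1)}]=L_{(i+1)}\ne0$ for all $i$.

\begin{lemma}\label{l-centre}
No nonzero homogeneous central element of $P$ is a nilpotent operator.
\end{lemma}

\begin{proof}
The nilpotent homogeneous central elements span a $Q$-invariant finite-dimensional space $Y$ of commuting nilpotent operators. Suppose that $Y\ne0$, and take the largest $r\geq1$ with $AY^r\ne0$. Both $AY$ and $AY^r$ are nonzero $Q$-invariant graded ideals of $L$, so both have finite codimension. But $Y$ annihilates $AY^r$, and this makes $AY$ finite-dimensional, a contradiction.
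\end{proof}

We denote the image of $\bar u$ in $P$ by the same symbol. It is a nilpotent operator by (A2), and its $Q$-orbit generates $P$. By Lemma~\ref{l-centre}, therefore, $P$ is not abelian, and its second centre $Z_2(P)$ is larger than its centre. If $\bar u$ centralized $Z_2(P)$, then so would its whole orbit, which is impossible. Thus there is a homogeneous eigenvector $y\in Z_2(P)$ such that
$$z=y\bar u-\bar uy$$
is a nonzero central element of $P$. By Lemma~\ref{l-centre} the operator $z$ is not nilpotent, and so its weight is nonzero by (A2).

Let $a\in A$ be an eigenvector. Since $q$ is a prime, $az^r$ has weight $0$ for some $r$ with $p\leq r<p+q$. Then $az^r\bar u^{p-1}=0$ by \eqref{e-eng}. As $z$ is central, we obtain the equality of operators
$$z^{p+q}\,\bar u^{p-1}=0.$$
The derivation $f\mapsto yf-fy$ annihilates $z$ and sends $\bar u$ to $z$. Applying it $p-1$ times, we get $(p-1)!\,z^{2p+q-1}=0$. So $z$ is nilpotent, and this contradiction proves Proposition~\ref{p-key}.
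\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-fab}]
Suppose that every open subgroup of $G$ has finite abelianization. This property and the hypotheses on $C=C_G(\f)$ pass to quotients by $\f$-invariant normal subgroups, where we allow $\f$ to become trivial. By Lemma~\ref{l-zorn} we can therefore assume that every nontrivial $\f$-invariant normal subgroup of the infinite group $G$ is open.

If $C=1$, then $G$ is nilpotent by Theorem~\ref{t-hig}. If $C\ne1$, we choose $1\ne u\in C$ satisfying the hypothesis of Proposition~\ref{p-key}. When $C$ has exponent $p$, any such element will do. When $C$ is nilpotent, we take $u$ in its centre. When $C$ is soluble and $p$ is odd, we take $u$ in an abelian normal subgroup of $C$. The normal closure of $u$ is open, hence finitely generated, and so it has finite rank. Then $G$ is virtually nilpotent by Lemma~\ref{l-rank}.

In either case $G$ has an open nilpotent subgroup. This subgroup has finite abelianization and is therefore finite, a contradiction.

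Finally, let $G$ be just infinite. By what we have proved, it has an open normal subgroup $H$ with $H/H'$ infinite. Then $H'=1$.
\end{proof}

\section{Groups with finite abelianization}\label{s-ab}

We first examine virtually nilpotent groups. The proof of part (b) below follows a standard argument of Thompson on coprime automorphisms that centralize all characteristic abelian subgroups.

\begin{lemma}\label{l-vn}
Let $X$ be a finitely generated virtually nilpotent pro-$p$ group with automorphism $\f$ such that $C_X(\f)$ has exponent dividing $p$. Let $F$ be a subgroup given by Lemma~\ref{l-rank}, and let $X_1$ be the kernel of the action of $X$ on $V=(F/F')\otimes_{\Z_p}\Q_p$. Then
\begin{itemize}
\item[\rm (a)] $X_1$ is nilpotent and $\gamma_{h+1}(X_1)$ is finite;
\item[\rm (b)] $X/X_1$ has exponent dividing $p^3$;
\item[\rm (c)] if $X_1\ne X$, then $C_X(\f)$ is not contained in $X_1$.
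\end{itemize}
\end{lemma}

\begin{proof}
(a) The group $X_1$ acts trivially on every $(\gamma_i(F)/\gamma_{i+1}(F))\otimes\Q_p$. Hence it centralizes the torsion-free factors of the series formed by the isolators of the $\gamma_i(F)$ in $F$. So $F\leq Z_h(X_1)$, and $X_1$ is nilpotent because $X_1/F$ is a finite $p$-group. The torsion subgroup of $X_1$ is finite, and $\f$ has no nontrivial fixed points on the quotient by it. Now apply Theorem~\ref{t-hig}.

(b), (c) The finite group $T=X/X_1$ acts faithfully on $V$. Since $C_F(\f)=1$, the automorphism $\f$ fixes no nonzero vector of $V$. We claim that $\f$ centralizes every $\f$-invariant abelian subgroup $B$ of $T$. Otherwise $[B,\f]\ne1$, and $\f$ permutes the nontrivial characters of $[B,\f]$ in orbits of length $q$. One of these characters occurs in $V\otimes\overline{\Q}_p$, and the sum of the $\langle\f\rangle$-orbit of a corresponding eigenvector is a nonzero fixed vector. This proves the claim. Taking $B=Z(T)$, we obtain (c).

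Let $T_1=[T,\f]$. Every characteristic abelian subgroup of $T_1$ is centralized by $\f$, and hence by $[T_1,\f]=T_1$. If $T_1$ had class $c\geq3$, then $\gamma_{c-1}(T_1)$ would be abelian and not central. So $T_1'\leq Z(T_1)\leq C_T(\f)$, and the last group has exponent dividing $p$. It follows that $[x^p,y]=[x,y]^p=1$ for $x,y\in T_1$, whence $x^{p^2}=1$. Since $T=T_1C_T(\f)$, part (b) follows.
\end{proof}

\begin{proposition}\label{p-ab}
Let $M$ be a finitely generated pro-$p$ group with automorphism $\f$ such that $C_M(\f)$ has exponent dividing $p$. If $M/M'$ is finite, then $M$ is virtually nilpotent.
\end{proposition}

\begin{proof}
The subgroup $M^{p^3}$ is open by the solution of the restricted Burnside problem \cite{ze90,ze91}. Put $R=\gamma_{h+1}(M^{p^3})$. Then $M/R$ is virtually nilpotent, so it has finite rank and $R$ is the normal closure of a finite set. By Lemma~\ref{l-vn}(a),(b), the image of $R$ is finite in every virtually nilpotent quotient of $M$ by a $\f$-invariant normal subgroup. We shall prove that $R$ itself is finite.

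\begin{lemma}\label{l-fg}
The group $R$ is finitely generated.
\end{lemma}

\begin{proof}
Suppose that $R/\Phi(R)$ is infinite. Apply Lemma~\ref{l-zorn} with $K_0=\Phi(R)$ and factor out the maximal subgroup so obtained. The image $W$ of $R$ is then an infinite elementary abelian normal subgroup, and every nontrivial $\f$-invariant normal subgroup of $M$ contained in $W$ is open in $W$.

The group $X=M/C_M(W)$ is virtually nilpotent. It is infinite, because $W$ is infinite and is generated by finitely many conjugacy classes. Since $X/X'$ is finite, $X$ is not nilpotent. In the notation of Lemma~\ref{l-vn} we thus have $X_1\ne X$, and some $u\in C_M(\f)$ acts nontrivially on $V$.

Let $N=\langle u^M\rangle$. The image of $N$ in $X$ contains the nontrivial torsion-free group $[F,u]$. Therefore $[W,N,N]\ne1$, since otherwise $N/C_N(W)$ would have exponent dividing $p$. So $[W,N,N]$ is open in $W$. It is contained in $N'$, and $N/(N\cap W)$ has finite rank. Hence $N/N'$ is finitely generated, and so is $N$. By Proposition~\ref{p-key} the group $N$ has finite rank. This is impossible, as $N$ contains an open subgroup of $W$.
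\end{proof}

Now let $R_1$ be any open subgroup of $R$. By Lemma~\ref{l-fg} it contains an open characteristic subgroup $R_2$ of $R$, and $R_2$ is finitely generated. Then $M/R_2'$ has finite rank, so it is virtually nilpotent by Lemma~\ref{l-rank}. Consequently $R/R_2'$ is finite, and so is $R_1/R_1'$.

Thus all open subgroups of $R$ have finite abelianization, and $R$ is finite by Theorem~\ref{t-fab}, whose proof also covers the case where $\f$ acts trivially. Hence $M$ has finite rank, and Lemma~\ref{l-rank} completes the proof.
\end{proof}

Proposition~\ref{p-ab} does not extend to exponent $p^2$. For odd $p$ and $\Lambda=\Z_p[\zeta]$, the group $\F_p[[\Lambda]]\rtimes(\Lambda\rtimes\langle\zeta\rangle)$ with the automorphism induced by inversion of $\Lambda$ is a counterexample.

\section{Uniform bounds}\label{s-unif}

A universal group turns Proposition~\ref{p-ab} into a quantitative statement.

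\begin{lemma}\label{l-univ}
For every $r$ there is a $(p,q,r)$-bounded number $m$ with the following property. Let $G$ be a pro-$p$ group with automorphism $\f$ such that $C_G(\f)$ has exponent dividing $p$, and let $a_1,\dots,a_r\in G$ satisfy $a_i^p=1$. Then $\langle a_1,\dots,a_r\rangle^m$ is nilpotent of class at most $h$.
\end{lemma}

\begin{proof}
Let $E$ be the free pro-$p$ group on generators $x_{ij}$, where $1\leq i\leq r$ and $j\in\Z/q\Z$, with the automorphism $\f\colon x_{ij}\mapsto x_{i,j+1}$. Let $U$ be the quotient of $E$ by the normal closure of the $x_{ij}^p$ and of the $p$th powers of the elements of $C_E(\f)$. Then $U/U'$ is finite and $C_U(\f)$ has exponent dividing $p$.

By Proposition~\ref{p-ab} and Lemma~\ref{l-rank}, $U$ has an open normal subgroup that is nilpotent of class at most $h$. Let $m$ be its index. The homomorphism $E\to G$ given by $x_{ij}\mapsto a_i^{\f^j}$ commutes with $\f$ and therefore factors through $U$. Its image contains all the $a_i$.
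\end{proof}

To apply this lemma we must know that the elements of $\gamma_{h+1}(G)$ are short products of conjugates of fixed points, and not merely limits of long ones. The proof uses successive approximation, as in Serre's theorem on the derived subgroup \cite{ser}. It needs no hypothesis on the centralizer.

\begin{lemma}\label{l-width}
Let $G$ be a $d$-generated pro-$p$ group with automorphism $\f$. Every element of $\gamma_{h+1}(G)$ is a product of a $(d,q)$-bounded number of conjugates of elements of $C=C_G(\f)$.
\end{lemma}

\begin{proof}
Write $\gamma_i=\gamma_i(G)$. Let $L=\bigoplus L_{(i)}$, where $L_{(i)}=\gamma_i/\gamma_{i+1}$, be the associated Lie algebra over $\Z_p$. Let $\mathcal W$ be the set of sequences of length at most $h$, including the empty one, in $d$ fixed generators of $G$. For $w=(x_1,\dots,x_k)\in\mathcal W$ we put $[a,w]=[a,x_1,\dots,x_k]$, in $G$ as well as in $L$.

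For each $i\leq h$ choose at most $d^i$ elements of $C\cap\gamma_i$ whose images generate $C_{L_{(i)}}(\f)$. Let $\mathcal S$ be the resulting family, and let $\bar s$ denote the homogeneous element of $L$ corresponding to $s\in\mathcal S$. We claim that
\begin{equation}\label{e-span}
L_{(j)}\subseteq\sum_{w\in\mathcal W}[C_L(\f),w]+\sum_{s\in\mathcal S,\;w\in\mathcal W}[L,\bar s,w]\qquad\text{for }j\geq h+1.
\end{equation}

It suffices to check this after adjoining a primitive $q$th root of unity to $\Z_p$. Then $L_{(j)}$ is spanned by commutators $[y,x_1,\dots,x_h]$ in eigenvectors, where $y$ has degree $j-h$ and the $x_i$ have degree $1$. Apply Theorem~\ref{t-hig} to the free Lie ring on generators of the same weights, modulo the ideal generated by its zero component. We see that $[y,x_1,\dots,x_h]$ is a linear combination of multilinear commutators in $y,x_1,\dots,x_h$, each having a subcommutator of weight $0$.

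If this subcommutator involves $y$, then by the Jacobi identity the whole commutator lies in the first sum in \eqref{e-span}. Otherwise the subcommutator has degree at most $h$ and is a linear combination of the $\bar s$. The Jacobi identity then places the whole commutator in the second sum. This proves \eqref{e-span}.

Consider the set $\Pi$ of all products, with a fixed order of factors,
\begin{equation}\label{e-prod}
\prod_{w\in\mathcal W}[c_w,w]\prod_{s\in\mathcal S,\;w\in\mathcal W}[y_{s,w},s,w],\qquad c_w\in C,\quad y_{s,w}\in G.
\end{equation}
This set is compact. Each factor in \eqref{e-prod} is a product of at most $2^{h+1}$ conjugates of elements of $C$, and the number of factors is $(d,q)$-bounded. So it remains to prove that $\gamma_{h+1}\subseteq\Pi\gamma_j$ for all $j\geq h+1$.

This is clear for $j=h+1$. For the induction step we use the congruence
\begin{equation}\label{e-lin}
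[ab,u_1,\dots,u_k]\equiv[a,u_1,\dots,u_k][b,u_1,\dots,u_k]\pmod{\gamma_{j+1}},
\end{equation}
which holds for $a\in G$, $b\in\gamma_i$ and $u_l\in\gamma_{n_l}$ with $i+n_1+\dots+n_k=j$. It follows by induction on $k$ from the identity $[ab,u]=[a,u][a,u,b][b,u]$.

Suppose that $g\in\gamma_{h+1}$ is congruent to a product \eqref{e-prod} modulo $\gamma_j$. Express the error in $L_{(j)}$ by means of \eqref{e-span}, using homogeneous elements. Lift these to elements of $C$ and of $G$, respectively, and multiply the $c_w$ and the $y_{s,w}$ on the right by the lifts. By \eqref{e-lin}, and because $\gamma_j/\gamma_{j+1}$ is central, the new product is congruent to $g$ modulo $\gamma_{j+1}$.
\end{proof}

We can now prove the main theorem, which we restate.

\begin{theoremA}
Let $p\ne q$ be primes and let $h=h(q)$. Suppose that a pro-$p$ group $G$ admits an automorphism $\f$ of order $q$ such that $C_G(\f)$ has exponent dividing $p$.
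\begin{itemize}
\item[\rm (a)] If $G$ is generated by $d$ elements, then $\gamma_{h+1}(G)^m$ is nilpotent of class at most $h$ for some $m$ depending only on $d,p,q$.
\item[\rm (b)] For any number of generators, $G$ satisfies the law
$[z_1^m,\dots,z_{h+1}^m]=1$, where the $z_i$ are simple commutators of weight $h+1$ in disjoint sets of variables and $m$ depends only on $p,q$.
\end{itemize}
\end{theoremA}

\begin{proof}
(a) By Lemma~\ref{l-width} there is a $(d,q)$-bounded number $r$ such that any $h+1$ elements $g_1,\dots,g_{h+1}$ of $\gamma_{h+1}(G)$ lie in a subgroup generated by $r$ conjugates of fixed points. These conjugates have order dividing $p$. For the number $m$ given by Lemma~\ref{l-univ}, we therefore have
$$[g_1^m,\dots,g_{h+1}^m]=1.$$
So all simple commutators of weight $h+1$ in the generators of $\gamma_{h+1}(G)^m$ are trivial, and this group is nilpotent of class at most $h$. The argument applies equally when $\f$ is trivial.

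(b) The law involves $(h+1)^2$ variables. Any values of these variables lie in a $\f$-invariant subgroup with $q(h+1)^2$ generators, to which we apply part (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-sol}]
Let $G$ be the group and $\f$ the automorphism. The Fitting height of $C_G(\f)$ is $e$-bounded by the Hall--Higman theorems \cite{hh}. Hence the Fitting height of $G$ is $e$-bounded by Thompson's theorem \cite{tho}.

Let $P$ be the Sylow $p$-subgroup of a factor of the Fitting series of $G$. If $p$ does not divide $e$, then $C_P(\f)=1$ and $P$ has class at most $h$. If $p$ divides $e$, then $C_P(\f)$ has exponent dividing $p$, and Theorem~\ref{t-main}(b) applies. By its proof, the law there remains valid when $m$ is replaced by a multiple. Thus all factors of the Fitting series satisfy a single nontrivial law depending only on $e$ and $q$. Substituting this law into itself an $e$-bounded number of times, with disjoint sets of variables, gives a nontrivial law of $G$.
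\end{proof}

\end{document}
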